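# Classification of hidden charges and Gibbs ensembles in fermionic Lindblad systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider translation-invariant lattice fermions in any dimension, with a quadratic Hamiltonian and local Hermitian quadratic jump operators. We assume only that the noise reaches every mode and that no finite cluster of modes decouples. We determine all parity-even extensive conserved charges. They are quadratic, rational in momentum, and computable from a finite matrix problem, and every finite-dimensional rational symmetry algebra occurs. In one dimension the charges have exponential tails and give Matrix Product Operator steady states. In two dimensions their tails can be non-summable. We prove that all local observables relax to the Gibbs ensemble of these charges, from every translation-invariant initial state with finite susceptibility, in both orders of the limits of time and volume.

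*Introduction.—* A system coupled to a noisy environment forgets its initial state, apart from the information protected by conservation laws. Statistical mechanics suggests that a few extensive charges carry this information, and that the late time state is their Gibbs ensemble. To use this principle one must find all the charges and show that nothing else survives.

Finding the charges is already subtle. De Leeuw, Paletta, Pozsgay and Vernier [1] discovered a deformation of the dephased XX chain [2] whose local jump operators conserve a hidden, quasi-local charge. Using a special transfer matrix, they constructed non-equilibrium steady states (NESS) as Matrix Product Operators (MPO). They postulated a Gibbs ensemble and confirmed it for the magnetization, starting from one family of product states.

We address two questions. Which hidden charges can local jump operators have? Does their Gibbs ensemble describe every local observable?

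The model of [1] has a quadratic Hamiltonian and Hermitian quadratic jump operators. Such systems have closed equations for their correlation functions [3,4], although they do not preserve Gaussian states. Late time tails have been computed for particular number-conserving chains [5]. In finite volume the asymptotic states form a commutant algebra [3,6], which still has to be determined for each model. Generated algebras are classified when the generators are single Pauli strings [7], and commutants are known for full Gaussian groups [8]. Neither case covers the jump operators of [1]. Relaxation theorems for isolated free fermions [9] do not cover them either.

In this work we answer both questions for the whole class, under one connectivity assumption. The dimension, the finite range and the number of flavours are arbitrary, and integrability is not used. The proofs are in the Supplemental Material.

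*Lindblad systems.—* Each site of $\mathbb Z^d$ carries an even number $m$ of Majorana operators, with $\{\psi_p,\psi_q\}=2\delta_{pq}$. The one-particle space is $V=\ell^2(\mathbb Z^d;\mathbb R^m)$. For $f\in V$ and a real antisymmetric matrix $Y$ we write

$$\psi(f)=\sum_pf_p\psi_p,\qquad \hat Y=\frac i4\sum_{p,q}Y_{pq}\psi_p\psi_q .$$

Then $[\hat Y,\psi(f)]=i\psi(Yf)$ and $[\hat Y,\hat Y']=i\widehat{[Y,Y']}$. We study

$$\dot\rho=\mathcal L\rho=i[\rho,H]-\frac12\sum_{a,x}[\ell_a(x),[\ell_a(x),\rho]],\qquad H=\hat A,\quad \ell_a(x)=\hat K_a(x). \tag{1}$$

Here $A$ is translation invariant with finite range. The $K_a(x)$ are the translates of finitely many finitely supported matrices, which include the coupling constants.

A state has the covariance matrix $\Gamma_{pq}=\langle\frac i2[\psi_p,\psi_q]\rangle$, with $\|\Gamma\|\le1$. The Gaussian state with covariance $\Gamma$ is denoted by $\omega_\Gamma$. For $\|\Gamma\|<1$ it is the Gibbs state $\propto e^{-\hat\Lambda}$ with $\Lambda=-2\arctan\Gamma$. A translation-invariant operator $C$ on $V$ has an $m\times m$ Fourier symbol $C(k)$.

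*Symmetries and NESS.—* A strong symmetry commutes with $H$ and with each jump operator [10]. The Hamiltonian spreads the noise, so we collect the matrices

$$\mathcal K=\{\mathrm{ad}_A^{\,n}K_a(x):\ n\ge0,\ a,\ x\},\qquad \mathrm{ad}_AK=[A,K].$$

Throughout we make the following assumption.

**(C)** No nonzero finite-dimensional subspace of $V$ is invariant under $\mathcal K$.

It excludes modes that the noise never reaches, and finite clusters of modes that decouple. Some such condition is needed, since on-site dephasing with $H=0$ conserves every local density.

We use three real algebras, $\mathcal S\supset\mathcal M\supset\mathcal M_0$:

- $\mathcal S$ consists of the bounded operators on $V$ that commute with $\mathcal K$.
- $\mathcal M$ consists of the translation-invariant elements of $\mathcal S$.
- $\mathcal M_0$ consists of the elements of $\mathcal M$ that commute with $A$.

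All three are closed under transposition. Conjugation by $e^{tA}$ preserves $\mathcal M$, and a nontrivial action corresponds to dynamical symmetries [11].

An *extensive charge* is a Hermitian, translation-invariant formal sum $Q=\sum_SQ_S\psi_S$ of nonconstant even Majorana monomials, with $\sum_{S\ni p}|Q_S|^2<\infty$ for each $p$. This includes the even quasi-local charges of [12], and it permits much slower tails and arbitrary degree.

*Main results.—* Let $R$ be the span of the spaces $A^j\,\mathrm{ran}K_a(0)$ with $0\le j<m$. It is finite dimensional. Fix an orthonormal basis of $R$, and let the columns of $B(k)$ be the Fourier transforms of its vectors. Let $\kappa_a$ be the matrix of $K_a(0)$ on $R$.

**Theorem 1.**

(a) The extensive charges with $\mathcal L^\dagger Q=0$ are exactly the operators $\hat C$ with $C\in\mathcal M_0$ antisymmetric. They are strong symmetries.

(b) The algebra $\mathcal M$ is finite dimensional. Each $C\in\mathcal M$ has the rational symbol

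$$C(k)=B(k)\,c\,B(k)^\dagger\,[B(k)B(k)^\dagger]^{-1},\qquad c=C|_R. \tag{2}$$

The map $C\mapsto c$ identifies $\mathcal M_0$ with the real matrices that commute with all $\kappa_a$, and with $B(k)^\dagger B(k)$ and $B(k)^\dagger A(k)B(k)$ for all $k$.

(c) Conversely, let $\mathcal N$ be a finite-dimensional algebra of bounded translation-invariant operators on $V$ with rational symbols. Suppose that it contains $1$ and is closed under transposition. Then some model (1) satisfying (C) has $\mathcal S=\mathcal M_0=\mathcal N$.

The matrices in (b) have finitely many Fourier coefficients, so finding all hidden charges is a finite linear problem. The algebra $\mathcal M_0$ is a sum of matrix algebras over $\mathbb R$, $\mathbb C$ and $\mathbb H$. Its orthogonal elements therefore form a product of groups $O(n)$, $U(n)$ and $Sp(n)$, and by (c) every such product occurs.

**Theorem 2.**

(a) Every even, translation-invariant NESS of the infinite system is a mixture of states $\omega_\Gamma$ with $\Gamma\in\mathcal S$. Every $\omega_\Gamma$ with $\Gamma\in\mathcal M_0$ is a NESS.

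(b) In $d=1$ the elements of $\mathcal M$ decay exponentially. On a ring of length $L$, the Gaussian states obtained from $\Gamma\in\mathcal M_0$ are exact NESS. They are MPOs whose bond dimension is bounded independently of $L$ and $\Gamma$.

The main ingredient is that $\mathcal K$ generates infinite classical Lie algebras. This parallels the classification of finitary Lie algebras [13], but we give a direct proof. The link between rational symbols and Gaussian tensor networks is known from [14].

*Dynamics and Gibbs ensemble.—* Consider tori of side $L$ with periodic or antiperiodic boundary conditions. Let $\rho_L$ be even, translation-invariant initial states whose local expectation values converge as $L\to\infty$. Call the limiting covariance $\Gamma_0$. We assume *finite susceptibility*:

$$\mathrm{Var}_{\rho_L}(\hat Y)\le\chi\,\|Y\|_2^2\qquad\text{for all }Y\text{ and }L, \tag{3}$$

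where $\|Y\|_2^2=\mathrm{tr}\,Y^TY$. By Wick's rule, (3) holds for all Gaussian states. By the Schur test, it also holds whenever the connected four-point function is absolutely summable, uniformly in $L$. Some clustering is necessary, because mixtures of stationary Gibbs states are stationary.

Let $\Pi$ be the orthogonal projection onto $\mathcal M$ for the scalar product

$$(C,C')=\int\frac{d^dk}{(2\pi)^d}\,\mathrm{tr}\,C(k)^\dagger C'(k).$$

It is a conditional expectation, so it does not increase the operator norm. Define

$$\Gamma_G(t)=e^{tA}(\Pi\Gamma_0)e^{-tA}. \tag{4}$$

The state $\omega_{\Gamma_G(0)}$ is the Gibbs ensemble of the hidden charges, with the charge densities of the initial state. It is time independent if $\mathcal M=\mathcal M_0$, and otherwise it can precess.

**Theorem 3.** Let $O$ be an even local observable, and put

$$\delta_L(t)=\big|\mathrm{Tr}(O\,e^{t\mathcal L}\rho_L)-\omega_{\Gamma_G(t)}(O)\big|.$$

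For every $\varepsilon>0$ there are $L_0$ and $T$ such that, for all $L\ge L_0$, the set $\{t\ge0:\delta_L(t)>\varepsilon\}$ has measure at most $T$. Consequently

$$\lim_{t\to\infty}\lim_{L\to\infty}\delta_L(t)=0,\qquad \lim_{L\to\infty}\limsup_{t\to\infty}\delta_L(t)=0. \tag{5}$$

Thus the total time spent away from the Gibbs ensemble is bounded independently of the volume. The second limit in (5) also holds if we add to $H$ any Hermitian polynomial in the jump operators, which need not be quadratic in the fermions.

The proof uses entropy production, as in classical lattice systems [15], to reach a mixture of Gibbs states. Conservation laws alone do not exclude phase separation. We exclude it by showing that (3) persists for all times, using the semigroup interpolation method [16].

*The deformed Hubbard Lindbladian.—* Take $m=2$, with basis vectors $u_x,v_x$ at site $x$, and let $\tau_i$ be the unit translations. Put $p(\tau)=1-\sum_i\gamma_i\tau_i$ with real $\gamma_i\ne0$, and

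$$\ell(x)\propto i\psi(f_x)\psi(g_x),\quad f_x=p(\tau^{-1})u_x,\quad g_x=p(\tau)v_x,\quad A=\sum_ih_i(\tau_i-\tau_i^{-1}). \tag{6}$$

For $d=1$, with $\psi(u_j)=\psi_{2j}$ and $\psi(v_j)=\psi_{2j-1}$, this is the model of [1]. Related polynomial constructions give the frustration-free chains of [17].

The families $f_x$ and $g_x$ are mutually orthogonal, have equal Gram matrices, and together span a dense subspace. Hence $Jg_x=f_x$ and $Jf_x=-g_x$ define an orthogonal operator $J\in\mathcal M_0$ with $J^2=-1$:

$$Jv_x=\frac{p(\tau^{-1})}{p(\tau)}\,u_x. \tag{7}$$

Any $C\in\mathcal S$ acts on the plane of $f_x,g_x$ as $a_x+b_xJ$, and $C^T$ acts there as $a_x-b_xJ$. Neighbouring planes have the overlap $\langle f_x,f_{x+e_i}\rangle=-\gamma_i\neq0$. Computing $\langle Cf_x,f_{x+e_i}\rangle$ and $\langle Cg_x,f_{x+e_i}\rangle$ in two ways shows that $a_x$ and $b_x$ are constant. So $\mathcal S=\mathrm{span}\{1,J\}$. This algebra contains no nonzero finite-rank projection, so (C) holds.

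The same conclusion holds for $d=1$, $\gamma=0$, $h\ne0$. There $C$ and $[A,C]$ both lie in $\mathcal S$ and must be site-diagonal, which again makes $a_x,b_x$ constant.

Therefore $\hat J$ is the only extensive charge, and every admissible initial state relaxes to $\omega_{\mu J}$ with $\mu=(J,\Gamma_0)/2$. This proves the postulate of [1] for all even local observables and all real $\gamma$. It includes the points $\gamma=\pm1$ left aside in [1], where $\hat J\propto\sum_jX_jX_{j+1}$.

New behaviour appears in $d=2$. If $1,|\gamma_1|,|\gamma_2|$ are the sides of a nondegenerate triangle, then $p$ has nondegenerate zeros in the Brillouin zone. The symbol $\bar p/p$ takes every phase near these zeros, so it is discontinuous. The unique hidden charge then has tails that are not absolutely summable.

Non-Abelian examples are also immediate. Taking $n$ copies of (6) and summing each jump operator over the copies gives $\mathcal M_0=M_n(\mathbb C)$, a hidden $U(n)$ symmetry.

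*Mean values.—* For $d=1$ and $|\gamma|<1$, Eq. (7) reads

$$Jv_j=-\gamma u_{j-1}+(1-\gamma^2)\sum_{n\ge0}\gamma^nu_{j+n}.$$

Wick's rule gives the late time values

$$\langle Z_j\rangle=(1-\gamma^2)\mu,\qquad \langle Z_jZ_{j+1}\rangle=(1-\gamma^2)\mu^2,\qquad \langle X_jX_{j+1}-Y_jY_{j+1}\rangle=\gamma(2-\gamma^2)\mu .$$

For the initial states $\propto e^{\beta\sum_jZ_j}$ we get $\mu=(1-\gamma^2)\tanh\beta$, which reproduces the magnetization found in [1]. For $|\gamma|\ge1$ the expansion of (7) has no on-site term. The same initial states then have $\mu=0$ and relax locally to infinite temperature.

*Conclusions.—* Within the class (1), rationality characterizes the possible hidden symmetries, and their Gibbs ensemble determines the late time local physics. Our convergence proof uses compactness and gives no rate. It also relies on Hermitian jump operators. For non-quadratic Hamiltonians we have treated only the limit in which time goes to infinity first. Removing these restrictions remains open.

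## Supplemental Material

### I. The algebra generated by the jump operators

Let $\mathcal A$ be the real associative algebra generated by $\mathcal K$, without adding a unit. Let $\mathfrak g$ be the Lie algebra generated by $\mathcal K$. Their elements are finitely supported matrices.

Let $W$ be the span of the ranges of $\mathcal K$. By (C), no nonzero vector is annihilated by $\mathcal K$, so $W$ is dense. Induction on $n$ gives

$$\sum_{j\le n}\mathrm{ran}\,(\mathrm{ad}_A^jK)=\sum_{j\le n}A^j\,\mathrm{ran}K. \tag{S1}$$

Apply the Cayley–Hamilton theorem to $A$, viewed as an $m\times m$ matrix of Laurent polynomials in the translations. It shows that the translates of $R$ span $W$. Equivalently, $W$ is spanned by the ranges of the subset $\mathcal K_*\subset\mathcal K$ with $n<m$.

Every finite subset of $\mathcal A$ lies in a finite-dimensional subalgebra closed under transposition. The unit of such a subalgebra is an orthogonal projection. Hence $\mathcal A=\bigcup_nP_n\mathcal AP_n$ for increasing projections $P_n\in\mathcal A$. Split their successive differences into minimal projections and choose matrix units, as in Wedderburn's theorem. This gives an orthogonal decomposition

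$$W=\bigoplus_\alpha\mathrm{span}\{\epsilon_j\}\otimes F_\alpha,\qquad \mathcal A=\bigoplus_\alpha\mathrm{span}\{E_{jl}\otimes q:\ q\in\mathbb D_\alpha\}. \tag{S2}$$

The $\epsilon_j$ are orthonormal, and $E_{jl}=\epsilon_j\epsilon_l^T$. Each $F_\alpha$ is finite dimensional. The algebra $\mathbb D_\alpha\subset\mathrm{End}F_\alpha$ is a copy of $\mathbb R$, $\mathbb C$ or $\mathbb H$, on which transposition is conjugation.

By (C), the copy index $j$ runs over all of $\mathbb N$ in each block $\alpha$. The algebra $\mathcal S$ consists of the bounded sums $\bigoplus_\alpha1\otimes c_\alpha$ with $c_\alpha$ commuting with $\mathbb D_\alpha$.

**Lemma 1.** In each block separately, $\mathfrak g$ contains $(E_{jl}-E_{lj})\otimes1$. It also contains $(E_{jj}-E_{ll})\otimes q$ for every imaginary $q\in\mathbb D_\alpha$.

*Proof.* Let $e=E_{11}\otimes1$ in the chosen block. For $w,w'\in\mathcal Ae$ write $w\wedge w'=ww'^T-w'w^T$.

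*Step 1: some elementary rotations lie in $\mathfrak g$.* The projection $e$ lies in the algebra $\mathcal A_1$ generated by a finite set $\mathcal K_1\subset\mathcal K$. Let $\mathcal K_2$ consist of the elements of $\mathcal K_*$ whose supports avoid those of $\mathcal K_1$, and let it generate $\mathcal A_2$. Then $\mathcal A_1\mathcal A_2=\mathcal A_2\mathcal A_1=0$.

For $X\in\mathcal K_2$, $Z\in\mathcal K_1$ and $Y\in\mathfrak g$ we have

$$[X,[Y,Z]]=XYZ-(XYZ)^T.$$

For $N=bYa$ with $b\in\mathcal A_2$ and $a\in\mathcal A_1$ we have

$$[X,N-N^T]=XN-(XN)^T,\qquad [N-N^T,Z]=NZ-(NZ)^T .$$

By induction on word length, $N-N^T\in\mathfrak g$ for all such $N$. Taking $a=e$ gives

$$e\wedge z\in\mathfrak g\qquad\text{for all }z\in\mathcal U:=\mathrm{span}\,\mathcal A_2\,\mathfrak g\,e .$$

*Step 2: $\mathcal U$ is infinite dimensional.* Suppose not. Then the ranges of its elements span a finite-dimensional, $\mathcal A_2$-invariant space $U$. The common kernel $U_0$ of $\mathcal K_2$ is also finite dimensional, because $\mathcal K_2$ omits only finitely many elements of $\mathcal K_*$.

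Fix $0\ne\xi\in\mathrm{ran}\,e$ and let $f\in\mathfrak g\xi$. Then $\mathcal A_2f\subset U$. The component of $f$ in $U^\perp$ is mapped by $\mathcal A_2$ into $U\cap U^\perp=0$, so $f\in U+U_0$. Thus $\mathfrak g\xi$ is finite dimensional.

Choose $Y_1,\dots,Y_D\in\mathfrak g$ spanning a complement of the subalgebra that annihilates $\xi$. By the Poincaré–Birkhoff–Witt theorem, $\mathcal A\xi$ lies in the span of the vectors $Y_1^{n_1}\cdots Y_D^{n_D}\xi$. All of them belong to $\mathbb R\xi+\sum_i\mathrm{ran}Y_i$. So $\mathcal A\xi$ is a nonzero finite-dimensional invariant space, which contradicts (C).

*Step 3: all elementary rotations lie in $\mathfrak g$.* Let $w=ae$ and $w'=a'e$ satisfy $w^Tw'=0$. The elements $a,a'\in\mathcal A$ involve finitely many generators $Y\in\mathcal K$. By Step 2 there is a nonzero $z\in\mathcal U$ with $Yz=0$ for all of them. Since $e$ is minimal, we can normalize $z^Tz=e$.

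For these generators, $[Y,y\wedge z]=(Yy)\wedge z$ for every $y\in\mathcal Ae$. Starting from $e\wedge z$ we obtain $w\wedge z\in\mathfrak g$ and $w'\wedge z\in\mathfrak g$. Since $z^Tw=z^Tw'=0$,

$$[w\wedge z,\,w'\wedge z]=-\,w\wedge w'\in\mathfrak g .$$

The choice $w=E_{j1}\otimes1$, $w'=E_{l1}\otimes1$ with $j\ne l$ gives the first claim. The choice $w=(E_{j1}+E_{l1})\otimes1$, $w'=(E_{j1}-E_{l1})\otimes q$ gives the second. ∎

Call an $n$-linear form $T$ on $W$ *invariant* if $\sum_iT(f_1,\dots,Kf_i,\dots,f_n)=0$ for all $K\in\mathcal K$. This identity then holds for all $K\in\mathfrak g$, and $T$ is unchanged by the maps $e^K$.

**Lemma 2.** Let $T$ be invariant, and let each $\xi_i$ belong to one of the spaces $F_\alpha$. Then

$$T(\epsilon_{j_1}\otimes\xi_1,\dots,\epsilon_{j_n}\otimes\xi_n)=\sum_\pi T_\pi(\xi)\prod_{\{a,b\}\in\pi}\delta_{j_aj_b}. \tag{S3}$$

The sum runs over the pairings that join arguments from the same block. The coefficient $T_\pi(\xi)$ is the value of $T$ when each pair of $\pi$ is given its own copy index.

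*Proof.* By Lemma 1, $T$ is invariant under $SO(N+1)$ acting on the first $N+1$ copies of any one block. Its restriction to the first $N$ copies is therefore $O(N)$-invariant in each block. The first fundamental theorem [18] states that every $O(N)$-invariant multilinear form on $\mathbb R^N$ is a combination of products of scalar products. Apply it in each block with $N\ge n$. Giving distinct indices to the pairs isolates each coefficient. ∎

### II. Conserved charges

**Proof of Theorem 1(b).** An element $C\in\mathcal M$ preserves the range of each $K\in\mathcal K$, and so does $C^T$. By (S1) both preserve $R$. Hence

$$C(k)B(k)=B(k)c,\qquad B(k)^\dagger C(k)=cB(k)^\dagger . \tag{S4}$$

The translates of $R$ span a dense space, so $B(k)$ has rank $m$ almost everywhere. This gives (2), and shows that $C\mapsto c$ is injective. Equation (S4) also gives

$$[B^\dagger B,c]=0,\qquad B^\dagger[A,C]B=[B^\dagger AB,c]. \tag{S5}$$

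Moreover $K_a(0)$ vanishes on $R^\perp$, so $[C,K_a(0)]=0$ is equivalent to $[c,\kappa_a]=0$. This proves that the stated conditions are necessary.

Conversely, let $c$ satisfy them. Write the polar decomposition $B=U(B^\dagger B)^{1/2}$. The matrix $c$ commutes with $(B^\dagger B)^{1/2}$ and with its support projection $U^\dagger U$. Thus $C(k)=UcU^\dagger$ defines a bounded real operator satisfying (S4). The same identities show that $C$ commutes with $A$ and with all $K_a(x)$. ∎

**Proof of Theorem 1(a).** Commutators with quadratic operators preserve the degree of Majorana monomials. We may therefore assume that $Q$ has a fixed even degree $n$.

Use the scalar product of coefficients with one term for each translation class of monomials. The Hamiltonian part of $\mathcal L^\dagger$ is anti-Hermitian for this product. Unfolding the sum over translations in the dissipator gives

$$\mathrm{Re}\,\langle Q,\mathcal L^\dagger Q\rangle=-\frac12\sum_a\sum_S\big|[\ell_a(0),Q]_S\big|^2 .$$

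So $\mathcal L^\dagger Q=0$ implies that $Q$ commutes with all jump operators, and then with $H$.

The coefficients of $Q$ thus define an invariant alternating form $T$ on finitely supported vectors. For each such vector $f$, the tensor $T(f,\cdot,\dots,\cdot)$ is square summable.

Let $n\ge4$, and evaluate (S3) with a distinct index for each pair of $\pi$. Keep the index of the pair containing the first argument fixed, and vary the index of another pair. A square-summable tensor then takes the same value $T_\pi(\xi)$ on infinitely many orthogonal product vectors of equal norm. Hence $T_\pi=0$, and $T$ vanishes on $W$.

By density, $T(f,\cdot,\dots,\cdot)=0$ for $f\in W$. Now let $f$ be any finitely supported vector. By antisymmetry, $T(f,g,\cdot,\dots,\cdot)=0$ for $g\in W$. Using density again gives $T=0$.

Let $n=2$. Then $Q=\hat C$, where $C$ has a square-integrable anti-Hermitian symbol and commutes with $A$ and $\mathcal K$ on finitely supported vectors. Again $CR\subset R$, so $C(k)B(k)=B(k)c$. Since $B(k)$ is surjective almost everywhere, the eigenvalues of $C(k)$ are eigenvalues of $c$. So $C$ is bounded and belongs to $\mathcal M_0$.

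Conversely, every antisymmetric $C\in\mathcal M_0$ has square-summable rows, and $\hat C$ commutes with $H$ and all jump operators. ∎

**Proof of Theorem 1(c).** Choose a nonzero real Laurent polynomial $q(\tau)$ that clears the denominators of a basis of $\mathcal N$. Let $R_0$ be the span of $\mathcal Nq(\tau)$ applied to the vectors at the origin. This is a finite-dimensional, $\mathcal N$-invariant space of finitely supported vectors. Its translates span a dense space, so $\mathcal N$ acts faithfully on it.

Put $R_1=\sum_{x\in\{0,1,2\}^d}\tau_xR_0$. A unit translation has no nonzero finite-dimensional invariant subspace. So adding $\tau_1R_0$ and then $\tau_1^2R_0$ strictly enlarges each isotypic component twice. Every irreducible $\mathcal N$-module therefore occurs in $R_1$ at least three times.

The commutant of $\mathcal N$ on $R_1$ is thus a sum of algebras $M_s(\mathbb D)$ with $s\ge3$. Its antisymmetric elements generate it, because

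$$(qE_{12}-\bar qE_{21})(E_{23}-E_{32})=qE_{13}.$$

Take $A=0$, and take for the $K_a(0)$ a basis of these antisymmetric elements, extended by zero on $R_1^\perp$. Then $\mathcal N\subset\mathcal S$.

By the double commutant theorem, any $C\in\mathcal S$ acts on $\tau_xR_1$ as some $N_x\in\mathcal N$. The spaces $\tau_xR_1$ and $\tau_{x+e_i}R_1$ both contain $\tau_{x+e_i}R_0$, on which $\mathcal N$ is faithful. Hence $N_x$ is constant and $C\in\mathcal N$. Finally, $\mathcal N$ contains no nonzero finite-rank projection, so (C) holds. ∎

**Charges in finite volume.** The symbols (2) are bounded, and continuous outside the closed null set where $\det BB^\dagger=0$. At each point of that set, choose a sequence of regular points approaching it along which the symbols of a basis of $\mathcal M$ converge. Use the limits to define $C(k)$ there.

Let $K(k,k')$ be the Fourier kernel of $K_a(0)$, which is a trigonometric polynomial. The relation $[C,K_a(0)]=0$ reads

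$$C(k)K(k,k')=K(k,k')C(k').$$

Taking limits in $k$ and then in $k'$ extends it to all momenta. Let $C_L$ be the operator obtained by sampling $C(k)$ at the momenta of the torus. It may be complex at singular momenta, which is harmless below. The map $C\mapsto C_L$ is linear, and on the torus

$$[C_L,K_a(x)]=0,\qquad [A,C_L]=([A,C])_L . \tag{S6}$$

Suppose that translation-invariant covariances $\Gamma^{(L)}$ converge entrywise to $\Gamma$. Then

$$L^{-d}\,\mathrm{tr}\,C_L^\dagger\Gamma^{(L)}\to(C,\Gamma). \tag{S7}$$

Indeed, this holds when $C(k)$ is a trigonometric polynomial. In general, approximate $C(k)$ by such a polynomial in $L^1$. The error is a bounded function that is continuous almost everywhere, so its Riemann sums converge. Since $\|\Gamma^{(L)}\|\le1$, these sums control the error in (S7).

### III. Construction of the NESS

**Lemma 3.** Let $\varphi_s$, $0\le s\le1$, be even states of the infinite lattice. Suppose that for all local $O$ and all jump operators $\ell$,

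$$\frac d{ds}\varphi_s(O)=\varphi_s(\mathcal L^\dagger O),\qquad \varphi_s([\ell,O])=0.$$

Then $\varphi_0=\int\omega_\Gamma\,d\nu(\Gamma)$ for a probability measure $\nu$ on the covariances in $\mathcal S$.

*Proof.* The dissipator drops out of the evolution equation. Suppose that a local $X$ satisfies $\varphi_s([X,O])=0$ for all $s$ and $O$. Differentiating gives

$$0=\varphi_s([H,[X,O]])=\varphi_s([[H,X],O])+\varphi_s([X,[H,O]]).$$

The last term vanishes, so $[H,X]$ has the same property as $X$. By induction, $\varphi_0([\hat K,O])=0$ for all $K\in\mathcal K$. The forms $\varphi_0(\psi(f_1)\cdots\psi(f_n))$ are therefore invariant.

By Lemma 2 and the density of $W$, the state $\varphi_0$ is determined by the moments

$$\varphi_0\Big(\prod_{j=1}^nb_j\Big),\qquad b_j=\frac i2\big[\psi(\epsilon_j\otimes\xi_j),\psi(\epsilon_j\otimes\xi_j')\big], \tag{S8}$$

where $\xi_j$ and $\xi_j'$ belong to the same block.

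The even algebras of the copies $\epsilon_j\otimes\bigoplus_\alpha F_\alpha$ commute with each other, and by (S3) $\varphi_0$ is invariant under their permutations. Størmer's theorem [19] states that a permutation-invariant state on an infinite tensor power of a unital $C^*$-algebra is a mixture of product states with identical factors. Let $G_\alpha$ be the covariance of such a factor restricted to $F_\alpha$. Then (S8) is a mixture of the products $\prod_j\langle\xi_j,G_{\alpha_j}\xi_j'\rangle$.

By Lemma 1, (S8) is unchanged if we multiply one pair $\xi_j,\xi_j'$ by $e^q$ with $q\in\mathbb D_{\alpha_j}$ imaginary. The compensating factor $e^{-q}$ acts on an unused copy. Averaging each pair over the compact group of these elements replaces $G_\alpha$ by an average $\bar G_\alpha$ that commutes with $\mathbb D_\alpha$.

Thus $\Gamma=\bigoplus_\alpha1\otimes\bar G_\alpha$ is a covariance in $\mathcal S$. The corresponding mixture of states $\omega_\Gamma$ is invariant and has the moments (S8), so it equals $\varphi_0$. ∎

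**Lemma 4.** For a translation-invariant state on the torus, each jump operator $\ell$ and each operator $O$ satisfy

$$\int_0^\infty\big|\langle[\ell,O]\rangle_t\big|^2dt\le m\ln2\;\|O\|^2. \tag{S9}$$

*Proof.* Assume first that the state has full rank. Work in an eigenbasis of $\rho(t)$, with eigenvalues $p_i$. The von Neumann entropy obeys

$$\dot S=\frac12\sum_\ell\sum_{i,j}|\ell_{ij}|^2(p_i-p_j)(\ln p_i-\ln p_j)\ \ge\ \sum_\ell I_\ell,\qquad I_\ell=\sum_{i,j}|\ell_{ij}|^2\frac{(p_i-p_j)^2}{p_i+p_j}.$$

Translation invariance gives $I_\ell\le\dot S/L^d$. By Cauchy–Schwarz,

$$\big|\langle[\ell,O]\rangle\big|^2=\Big|\sum_{i,j}(p_i-p_j)\ell_{ij}O_{ji}\Big|^2\le2\|O\|^2I_\ell .$$

Now integrate, using $0\le S\le\frac m2L^d\ln2$. For a general state, add a small multiple of the identity and pass to the limit. ∎

We also need the infinite-volume limit at fixed time. The generator $\mathcal L^\dagger$ has finite range and does not raise the degree. For a local $O$, the sum of the absolute Majorana coefficients of $(\mathcal L^\dagger)^nO$ therefore grows at most exponentially in $n$, uniformly in $L$. By dominated convergence of the exponential series, local convergence of the initial states implies convergence of $\langle O\rangle_t$ at each $t$.

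**Proof of Theorem 2(a).** Let $\varphi$ be an even translation-invariant NESS. Restrict it to a box, place it on the torus and average over translations. These states converge locally to $\varphi$. By stationarity and the preceding paragraph, so do their evolved states at each fixed time.

Fatou's lemma and (S9) now force $\varphi([\ell,O])=0$. Apply Lemma 3 with $\varphi_s=\varphi$.

Conversely, for $\Gamma\in\mathcal M_0$ the state $\omega_\Gamma$ is invariant under the rotations generated by $A$ and by each $K_a(x)$. Hence it is stationary. ∎

**Proof of Theorem 2(b).** In $d=1$ a bounded rational symbol has no poles on the unit circle, so its Fourier coefficients decay exponentially. For $\Gamma\in\mathcal M_0$, Eq. (S6) shows that $\Gamma_L$ defines a NESS on the ring.

By (2), $\Gamma_Lq(\tau)=P(\tau)$, where $q=\det BB^\dagger$ and $P$ are Laurent polynomials. Their range $w$ can be bounded independently of $\Gamma$ and $L$.

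Let $I$ be an interval. If $f$ is supported in $I$ with $w$ sites removed at each end, then $q(\tau)f$ and $\Gamma_Lq(\tau)f$ are both supported in $I$. These vectors $q(\tau)f$ form a subspace of codimension at most $2wm$ among the vectors in $I$. The block of $\Gamma_L$ between $I$ and its complement therefore has rank $r\le2wm$.

The Gaussian density matrix has the Grassmann symbol $\exp(\frac i2\theta^T\Gamma_L\theta)$, up to normalization [20]. The factor coupling $I$ to its complement is a product of $r$ binomials $1+i\eta\eta'$, with $\eta$ and $\eta'$ linear in the variables of the two sides. So the operator Schmidt rank across every cut is at most $2^{2wm}$. Successive Schmidt decompositions give an MPO with this bond dimension. ∎

### IV. Late time expectation values: Gibbs ensemble

**Lemma 5.** Let $r$ be the largest rank of the $K_a(0)$. If (3) holds initially, then it holds at all later times with the constant $\chi'=\max(\chi,r/8)$.

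*Proof.* We have $e^{t\mathcal L^\dagger}\hat Y=\hat Y_t$, where

$$\dot Y_t=-[A,Y_t]+\frac12\sum_K[K,[K,Y_t]],\qquad \frac d{dt}\|Y_t\|_2^2=-\sum_K\|[K,Y_t]\|_2^2 .$$

The sums run over all $K=K_a(x)$. For Hermitian $O$,

$$\mathcal L^\dagger(O^2)-\{O,\mathcal L^\dagger O\}=\sum_\ell(i[\ell,O])^2 .$$

The matrix $Z=[K,Y]$ has rank at most $2r$. With $\|\cdot\|_1$ the trace norm, this gives $\|\hat Z\|^2\le\|Z\|_1^2/16\le(r/8)\|Z\|_2^2$. Therefore

$$\frac d{ds}\big\langle\hat Y_{t-s}^2\big\rangle_s\le\frac r8\sum_K\|[K,Y_{t-s}]\|_2^2 .$$

Integrate over $0\le s\le t$ and use $\langle\hat Y\rangle_t=\langle\hat Y_t\rangle_0$. We obtain

$$\mathrm{Var}_t(\hat Y)\le\chi\|Y_t\|_2^2+\frac r8\big(\|Y\|_2^2-\|Y_t\|_2^2\big)\le\chi'\|Y\|_2^2 .$$

This is the claim. ∎

**Proof of Theorem 3.** Suppose that the bound on the measure fails. Then there are $L_n\to\infty$ such that the sets $\mathcal B_n=\{t:\delta_{L_n}(t)>\varepsilon\}$ have measure at least $n$.

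*Step 1: the limit is a mixture of Gaussian states.* Enumerate all pairs $(\ell_i,O_i)$ consisting of a jump operator and a Majorana monomial. Put

$$F_n(t)=\sum_{i\ge1}2^{-i}\int_t^{t+1}\big|\langle[\ell_i,O_i]\rangle_s\big|^2ds ,$$

omitting the pairs that do not fit in the torus. By (S9), $\int_0^\infty F_n\,dt\le m\ln2$. So there are times $t_n\in\mathcal B_n$ with $F_n(t_n)\to0$.

For each local observable, its expectation at time $t_n+s$ is Lipschitz in $s$, uniformly in $n$. By the Arzelà–Ascoli theorem and a diagonal argument, a subsequence converges to translation-invariant states $\varphi_s$, $0\le s\le1$. They solve the evolution equation and satisfy $\varphi_s([\ell,O'])=0$ for all local $O'$. Lemma 3 gives $\varphi_0=\int\omega_\Gamma\,d\nu(\Gamma)$.

*Step 2: the mixture has a single component.* For an antisymmetric $y\in\mathrm{End}F_\alpha$, put

$$Y^{(N)}=\frac1N\sum_{j\le N}E_{jj}\otimes y .$$

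This matrix is finitely supported, so Lemma 5 passes to the limit and gives

$$\mathrm{Var}_{\varphi_0}(\hat Y^{(N)})\le\chi'\|y\|_2^2/N .$$

Write $\Gamma=\bigoplus_\alpha1\otimes\Gamma_\alpha$. Then $\omega_\Gamma(\hat Y^{(N)})=\frac14\mathrm{tr}\,y^T\Gamma_\alpha$ does not depend on $N$. The variance in a mixture is at least the variance of the means of its components. Hence every $\Gamma_\alpha$ is constant $\nu$-almost surely.

So $\varphi_0=\omega_\Gamma$ for a single $\Gamma\in\mathcal S$. Since $\varphi_0$ is translation invariant, $\Gamma\in\mathcal M$.

*Step 3: the charges fix this component.* The covariance on the torus satisfies

$$\dot\Gamma^{(L)}=[A,\Gamma^{(L)}]+\frac12\sum_K[K,[K,\Gamma^{(L)}]].$$

By (S6), every $C\in\mathcal M$ obeys the exact identity

$$\mathrm{tr}\,C_L^\dagger\Gamma^{(L)}(t)=\mathrm{tr}\,\big(e^{-tA}Ce^{tA}\big)_L^\dagger\,\Gamma^{(L)}(0). \tag{S10}$$

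Conjugation by $e^{tA}$ is an isometry of the finite-dimensional space $\mathcal M$. By (S7), the right side of (S10) divided by $L^d$ therefore converges, uniformly in $t$, to

$$(e^{-tA}Ce^{tA},\Gamma_0)=(C,\Gamma_G(t)).$$

Pass to a subsequence with $\Gamma_G(t_n)\to\Gamma'\in\mathcal M$. Applying (S7) to the left side of (S10) at $t=t_n$ gives $(C,\Gamma)=(C,\Gamma')$ for all $C\in\mathcal M$. Hence $\Gamma=\Gamma'$ and $\delta_{L_n}(t_n)\to0$. This contradicts $t_n\in\mathcal B_n$.

*Step 4: the iterated limits.* The functions $\delta_L$ are Lipschitz, uniformly in $L$. A Lipschitz function that exceeds $\varepsilon$ only on a set of finite measure has $\limsup_{t\to\infty}$ at most $\varepsilon$. This gives the second limit in (5).

The limit $\delta_\infty(t)=\lim_L\delta_L(t)$ exists by Sec. III and is Lipschitz. By Fatou's lemma it exceeds $\varepsilon$ on a set of measure at most $T$. This gives the first limit. ∎

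### V. Spin chains and interactions

**Spin chains.** Under the Jordan–Wigner transformation, each parity sector of a periodic spin chain is a sector of a periodic or antiperiodic fermion chain. Coherences between the two sectors do not affect even observables.

Conditioning the initial state on a sector of weight $p$ multiplies $\chi$ by at most $1/p$. It does not change the limiting covariance if $p$ stays bounded below. Indeed, by (3), the conditional mean of a spatially averaged bilinear differs from its full mean by $O((pL)^{-1/2})$.

Steps 1–3 above use only (3), translation invariance and convergence of the initial covariance. They therefore apply to each sector of weight at least $\eta>0$. A sector of smaller weight changes $\delta_L$ by at most $2\eta\|O\|$. Taking $\eta$ small proves Theorem 3 for the spin chain of [1].

**Interactions.** Let $H=\hat A+H_{\rm int}$, where $H_{\rm int}$ is a Hermitian polynomial in the jump operators. On a fixed torus, let $\mathcal C$ be the many-body commutant of all $\mathrm{ad}_{\hat A}^{\,n}\ell$. It commutes with $H_{\rm int}$ and is invariant under $\mathrm{ad}_{\hat A}$. Both $\mathcal L$ and $\mathcal L^\dagger$ therefore preserve $\mathcal C$, and on it $\mathcal L=-i\,\mathrm{ad}_{\hat A}$.

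Suppose that $\mathcal LX=i\lambda X$ with $\lambda$ real. Then

$$0=\mathrm{Re}\,\mathrm{Tr}\,X^\dagger\mathcal LX=-\frac12\sum_\ell\|[\ell,X]\|_2^2 .$$

So $X$ commutes with every jump operator, and $[\hat A,X]=-\lambda X$. The Jacobi identity then gives $X\in\mathcal C$. Hence all eigenvalues of $\mathcal L$ on $\mathcal C^\perp$ have negative real part, and

$$e^{t\mathcal L}\rho-e^{-it\hat A}(P_{\mathcal C}\rho)e^{it\hat A}\to0\qquad(t\to\infty),$$

where $P_{\mathcal C}$ is the Hilbert–Schmidt projection. This asymptotic state does not depend on $H_{\rm int}$, so the second limit in (5) is unchanged.
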